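\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Coarse embeddings, dynamics and cohomology]{Short proofs of Li's theorems on coarse embeddings,\\ dynamics and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin Li proved that coarse embeddings of countable groups induce isomorphisms in ordinary and reduced (co)homology with res-invariant coefficients. We deduce this theorem, in full generality, from the projectivity of a single module of integer matrices. The argument is the classical proof of Shapiro's lemma, with partial bijections in place of coset representatives. We also give a direct proof of Li's characterization of coarse embeddings, equivalences and bijections by topological dynamical systems, without using topological couplings.
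\end{abstract}

\maketitle

\section{Introduction}

A subgroup $G$ of a group $H$ has the same (co)homology as $H$, provided the coefficients are induced or co-induced. This is Shapiro's lemma, and it holds because $\Z H$ is a free $\Z G$-module. In geometric group theory, inclusions of subgroups are replaced by coarse embeddings. These ignore the multiplication, so it is not clear at first how they should interact with group actions or with (co)homology.

Building on work of Gromov \cite{Gro}, Shalom \cite{Sha} and Sauer \cite{Sau}, Li \cite{Li} settled both points. His two main theorems are a dynamic characterization of coarse embeddings \cite[Theorem~2.17]{Li} and a coarse invariance theorem for (co)homology \cite[Theorem~4.38 and Corollary~4.41]{Li}. Our aim is to give short proofs of both. No result of \cite{Li} is used.

We begin with the basic notions, which are those of \cite{Li}, stated for one group element at a time. Groups are always countable and discrete.

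\begin{definition}
A map $\varphi\colon G\to H$ is \emph{coarse} if its fibres are finite and $\{\varphi(gx)\varphi(x)^{-1}: x\in G\}$ is finite for each $g\in G$. It is a \emph{coarse embedding} if, moreover, $\{x'x^{-1}:\varphi(x')=h\varphi(x)\}$ is finite for each $h\in H$. We write $\varphi\sim\phi$, and call the two maps \emph{close}, if $\{\varphi(x)\phi(x)^{-1}:x\in G\}$ is finite. A coarse map $\varphi$ is a \emph{coarse equivalence} if $\psi\varphi\sim\id_G$ and $\varphi\psi\sim\id_H$ for some coarse map $\psi\colon H\to G$.
\end{definition}

The following facts are immediate and will be used freely. Composites of coarse maps, and maps close to coarse maps, are coarse. Composition of coarse maps respects $\sim$. A coarse equivalence is a coarse embedding, and finitely many left translates of its image cover $H$. Finally (take $h=e$), the fibres of a coarse embedding have bounded size, and any set meeting all non-empty fibres covers $G$ by finitely many left translates.

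The first theorem says that $G$ coarsely embeds into $H$ precisely when there are Kakutani equivalent topologically free systems $G\acts X$ and $H\acts Y$ with $X$ compact. There are companion statements for continuous orbit couples, for coarse equivalences and for bijective coarse equivalences; see Theorem~\ref{thm:dyn}.

For the second theorem, fix a commutative unital ring $R$ and an $R$-module $W$, and write $C(G,W)$ for the module of all functions $G\to W$. An $R$-submodule $L\subseteq C(G,W)$ is \emph{res-invariant} if it is stable under left translations and under multiplication by indicator functions. It is a \emph{topological} res-invariant module if $R$ is a topological field and $L$ is a topological vector space on which each of these operators is continuous. A coarse map $\varphi\colon G\to H$ turns $L$ into res-invariant modules $\varphi_*L$ and $\varphi^{*-1}L$ over $H$, which play the roles of the induced and the co-induced module (see \S~\ref{ss:maps}).

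\begin{theorem*}[Li; see Theorem~\ref{thm:main} and Corollary~\ref{cor:ex}]
Homology and cohomology with res-invariant coefficients are functorial for closeness classes of coarse maps. A coarse embedding $\varphi\colon G\to H$ induces isomorphisms
\[
H_*(G,L)\cong H_*(H,\varphi_*L),\qquad H^*(H,\varphi^{*-1}L)\cong H^*(G,L),
\]
and likewise in reduced (co)homology if $L$ is topological. In particular, (co)homology with coefficients in the group ring, in $\ell^p$, in $c_0$ or in Sobolev spaces is a coarse invariant.
\end{theorem*}

Let us describe the method. Regard maps $G\to H$ as matrices, and let $B_\varphi$ be the additive span of all restrictions of maps close to $\varphi$. For $\varphi=\id_G$, this is a ring $\Lambda_G$. If $\varphi$ is a coarse embedding, we cut $H$ into pieces of translates of $\varphi(G)$ and obtain $v_1,v_2,\ldots\in B_\varphi$ such that every $b\in B_\varphi$ is a finite sum
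\[
b=\sum\nolimits_j v_j\,(v_j^t\,b),\qquad v_j^t\,b\in\Lambda_G .
\]
Hence $B_\varphi$ is projective, and the theorem follows by comparing two projective resolutions. In \cite[\S\S~4.1--4.3]{Li}, some twenty-five lemmas construct modules, topologies, chain maps and four families of homotopies, and check that these maps preserve the coefficients and, where needed, are continuous. Here the comparison is made once, before any coefficients appear. Homology and cohomology are obtained by applying $\otimes$ and $\Hom$, and continuity is automatic.

Several ingredients have a history. The ring $\Lambda_G$ is an integral version of Gromov's translation algebra (see \cite[Chapter~4]{Roe}). Morishima \cite{Mor} showed that quasi-isometries induce Morita equivalences of algebraic translation algebras; see \cite{BNW} for uniform Roe algebras. The closest precursor of our argument is Sauer's proof of a Shapiro-type isomorphism \cite{Sau}, which does homological algebra over the groupoid rings of a topological coupling. Groupoid homology is treated by module theory in \cite{BDGW} and by Miller \cite{Mil}, who obtains induced maps from bimodules and proves a Shapiro lemma. Margolis \cite{Mar} developed projective resolutions over metric spaces, and Heim and Thomas \cite{HT} proved a cohomological Shapiro lemma in that framework. What we add is the observation that the explicit module $B_\varphi$ yields all of Li's theorem, including its topological part, with no need for couplings, groupoids, flatness or a category of controlled modules. Beyond the bar complex, the proof quotes only the following textbook fact \cite[Chapter~I, Lemma~7.4]{Bro}.

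\begin{theorem*}[Comparison theorem]
Let $N$ be a module over a unital ring, $P_*\to N$ a projective resolution and $Q_*\to N$ any resolution. Then any two chain maps $P_*\to Q_*$ over $\id_N$ are chain homotopic.
\end{theorem*}

For the dynamic characterization, we use only Stone duality and Baire's theorem. Our systems are metrizable versions of the Stone--\v{C}ech systems in \cite[\S~2.5]{Li}; such metrizable reductions are familiar from \cite{STY}. For the converse, we restrict to one free orbit, as is done for bilipschitz equivalence in \cite{MST}. Sections~\ref{sec:dyn} and~\ref{sec:hom} can be read in either order.

\section{Dynamic characterizations of coarse embeddings}\label{sec:dyn}

\subsection{Preliminaries}

A \emph{system} $G\acts X$ is an action by homeomorphisms on a non-empty locally compact Hausdorff space. It is \emph{topologically free} if no $g\ne e$ fixes a non-empty open set pointwise. The groupoid $G\ltimes X$ is the space $G\times X$, where $(g,x)$ is an arrow from $x$ to $g.x$. For $U\subseteq X$, the arrows with both ends in $U$ form the groupoid $(G\ltimes X)|U$.

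\begin{definition}\label{def:dyn}
Systems $G\acts X$ and $H\acts Y$ are \emph{Kakutani equivalent} if $(G\ltimes X)|U\cong(H\ltimes Y)|V$ as topological groupoids for some clopen sets $U$, $V$ with $G.U=X$ and $H.V=Y$.

A \emph{continuous orbit couple} is a pair of continuous maps $p\colon X\to Y$, $q\colon Y\to X$ such that
\[
p(g.x)=a(g,x).p(x),\quad q(h.y)=b(h,y).q(y),\quad q(p(x))=\gamma(x).x,\quad p(q(y))=\eta(y).y
\]
for some continuous maps $a\colon G\times X\to H$, $b\colon H\times Y\to G$, $\gamma\colon X\to G$ and $\eta\colon Y\to H$. It is a \emph{continuous orbit equivalence} if $q=p^{-1}$.
\end{definition}

\subsection{From coarse embeddings to Kakutani equivalence}

\begin{lemma}\label{lem:stone}
A coarse embedding $\varphi\colon G\to H$ gives rise to Kakutani equivalent topologically free systems $G\acts X$ and $H\acts Y$ on second countable, totally disconnected spaces, with $X$ compact. If $\varphi$ is a coarse equivalence, then $Y$ is compact. If $\varphi$ is bijective, then $U=X$ and $V=Y$.
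\end{lemma}

\begin{proof}
Choose $S\subseteq G$ which $\varphi$ maps bijectively onto $T=\varphi(G)$, and put
\[
S_{g,h}=\{s\in S: gs\in S,\ \varphi(gs)=h\varphi(s)\}.
\]
For fixed $g$, respectively fixed $h$, we have
\begin{equation}\label{eq:part}
S\cap g^{-1}S=\bigsqcup\nolimits_h S_{g,h},\qquad T\cap h^{-1}T=\bigsqcup\nolimits_g\varphi(S_{g,h}).
\end{equation}
As $\varphi$ is a coarse embedding, each union has only finitely many non-empty terms.

Start with $S$, the sets $S_{g,h}$ and the singletons of $G$ and $H$. Close this family under Boolean operations, left translations, and the operations $E\mapsto\varphi(S\cap E)$ and $E\mapsto S\cap\varphi^{-1}(E)$. The result is a pair of countable Boolean algebras of subsets of $G$ and of $H$. Their Stone spaces $\overline G$ and $\overline H$ are compact, second countable and totally disconnected. They contain $G$ and $H$ as dense free orbits, and $E\mapsto\overline E$ identifies the two algebras with the algebras of clopen sets. By construction, $\varphi|_S$ extends to a homeomorphism $\theta$ from $U=\overline S$ onto $V=\overline T$.

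Let $X=\overline G$, and let $Y$ be the open set $H.V\subseteq\overline H$. Both systems have a dense free orbit, so they are topologically free. Finitely many translates of $S$ cover $G$, so $G.U=X$. Taking closures in \eqref{eq:part} gives clopen partitions
\[
(G\ltimes X)|U=\bigsqcup\nolimits_{g,h}\{g\}\times\overline{S_{g,h}},\qquad
(H\ltimes Y)|V=\bigsqcup\nolimits_{g,h}\{h\}\times\theta(\overline{S_{g,h}}).
\]
Thus $(g,x)\mapsto(h,\theta(x))$, for $x\in\overline{S_{g,h}}$, is a homeomorphism between these groupoids. For $s,s'\in S$, it takes the unique arrow $s\to s'$ to the unique arrow $\varphi(s)\to\varphi(s')$. So it respects source, range and multiplication over $S$, and by density everywhere.

If $\varphi$ is a coarse equivalence, finitely many translates of $T$ cover $H$, so that $Y=\overline H$. If $\varphi$ is bijective, then $S=G$ and $T=H$.
\end{proof}

\subsection{From Kakutani equivalence to continuous orbit couples}

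\begin{lemma}\label{lem:couple}
Kakutani equivalent systems admit a continuous orbit couple. If $U=X$ and $V=Y$, they admit a continuous orbit equivalence.
\end{lemma}

\begin{proof}
Let $\chi$ be the groupoid isomorphism and $\theta\colon U\to V$ its restriction to units. Enumerate $G$, starting with $e$, and let $\gamma(x)$ be the first element which moves $x$ into $U$. Since $U$ is clopen, $\gamma$ is continuous. Define $\eta\colon Y\to H$ in the same way, and set
\[
p(x)=\theta(\gamma(x).x),\qquad q(y)=\theta^{-1}(\eta(y).y).
\]
Then $q(p(x))=\gamma(x).x$ and $p(q(y))=\eta(y).y$. The arrow $\chi\big(\gamma(g.x)\,g\,\gamma(x)^{-1},\gamma(x).x\big)$ leads from $p(x)$ to $p(g.x)$, and we let $a(g,x)$ be its $H$-component. The map $b$ is defined symmetrically. If $U=X$ and $V=Y$, then $p=\theta=q^{-1}$.
\end{proof}

\subsection{From continuous orbit couples to coarse embeddings}

\begin{lemma}\label{lem:orbit}
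A continuous orbit couple for topologically free systems $G\acts X$ and $H\acts Y$, with $X$ compact, gives rise to a coarse embedding $\varphi\colon G\to H$. It is a coarse equivalence if $Y$ is compact, and it is bijective if $q=p^{-1}$.
\end{lemma}

\begin{proof}
By Baire's theorem, some $x\in X$ has trivial stabilizer. We claim that $y=p(x)$ does too. If $h.y=y$, then $b(h,y)$ fixes $q(y)\in G.x$, so $b(h,y)=e$. For all $y'$ near $y$, we therefore have $q(h.y')=q(y')$, and also $\eta(h.y')=\eta(y')$. Applying $p$ to the first equation yields $h.y'=y'$. Hence $h=e$.

Define $\varphi\colon G\to H$ and $\psi\colon H\to G$ by $p(s.x)=\varphi(s).y$ and $q(t.y)=\psi(t).x$. The four identities of Definition~\ref{def:dyn} become
\[
\varphi(gs)=a(g,s.x)\varphi(s),\quad \psi(ht)=b(h,t.y)\psi(t),\quad \psi\varphi(s)=\gamma(s.x)s,\quad \varphi\psi(t)=\eta(t.y)t .
\]
By the first one, $\varphi(gs)\varphi(s)^{-1}\in a(g,X)$. By the next two, $\varphi(s')=h\varphi(s)$ implies
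\[
s's^{-1}\in\gamma(X)^{-1}\,b(h,p(X))\,\gamma(X).
\]
Both sets are finite by compactness, so $\varphi$ is a coarse embedding. If $Y$ is compact as well, the identities show that $\psi\varphi\sim\id_G$, that $\varphi\psi\sim\id_H$ and that $\psi$ is coarse. If $q=p^{-1}$, then $\psi=\varphi^{-1}$.
\end{proof}

The three lemmas form a cycle of implications, which proves the first theorem.

\begin{theorem}\label{thm:dyn}
For countable groups $G$ and $H$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a coarse embedding $G\to H$.
\item[(b)] Some topologically free systems $G\acts X$ and $H\acts Y$, with $X$ compact, are Kakutani equivalent.
\item[(c)] Some topologically free systems $G\acts X$ and $H\acts Y$, with $X$ compact, admit a continuous orbit couple.
\end{enumerate}
They remain equivalent if we ask for a coarse equivalence in (a), and for $Y$ to be compact as well in (b) and (c). A bijective coarse equivalence $G\to H$ exists if and only if some topologically free systems of $G$ and $H$ on compact spaces are continuously orbit equivalent. In each case, $X$ and $Y$ may be taken second countable and totally disconnected. \qed
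\end{theorem}

\section{Coarse invariance of (co)homology}\label{sec:hom}

\subsection{Coarse maps, matrices and res-invariant modules}\label{ss:maps}

For sets $Z$ and $Z'$, a $Z'\times Z$ \emph{matrix} means an additive map $\Z[Z]\to\Z[Z']$, that is, an integer matrix with finitely supported columns. Every map $u\colon Z\to Z'$ is a matrix. In particular, so is every $g\in G$, viewed as the map $x\mapsto gx$. A subset $A$ gives the diagonal projection $1_A$, and $1_A\,u=u\,1_{u^{-1}(A)}$.

We treat $W$-valued functions as row or column vectors, according to the side on which they are multiplied. The product $fb$ is defined for every matrix $b$. If the rows of $b$ are finitely supported, then $bf$ is defined too, the transpose $b^t$ is a matrix, and $bf=fb^t$. For a map $u$, the function $fu=f\circ u$ is the pull-back of $f$, and $uf$ is the push-forward, given by summing over fibres. A product of two additive groups of matrices or vectors always means the additive span of the products.

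\begin{definition}
For a coarse map $\varphi\colon G\to H$ and $n\ge-1$, let $P_n(\varphi)$ be the additive span of the $H^{n+1}\times G$ matrices
\[
(\varphi_0,\dots,\varphi_n)\,1_A,\qquad\text{where }\varphi_0,\dots,\varphi_n\sim\varphi\text{ and }A\subseteq G .
\]
Put $B_\varphi=P_0(\varphi)$, $P_n(G)=P_n(\id_G)$ and $\Lambda_G=P_0(G)$.
\end{definition}

These groups depend only on the closeness class of $\varphi$. For $n\geq 0$, their elements have finitely supported rows. For $n=-1$, the set $H^{n+1}$ is a point, and $P_{-1}(\varphi)$ is the group $N_G$ of bounded integer row vectors, whatever $\varphi$ is. Cutting $A$ into finitely many pieces, we see that
\begin{equation}\label{eq:span}
B_\varphi\text{ is spanned by the matrices }h\varphi1_A\qquad(h\in H,\ A\subseteq G).
\end{equation}
If $\psi\colon H\to K$ is another coarse map, then multiplying generators shows
\begin{equation}\label{eq:mult}
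P_n(\psi)B_\varphi\subseteq P_n(\psi\varphi),\qquad B_\psi B_\varphi=B_{\psi\varphi},
\end{equation}
where the equality uses \eqref{eq:span}. So $\Lambda_G$ is a ring, $P_n(\varphi)$ is a right $\Lambda_G$-module, and $B_\varphi$ is a $\Lambda_H$-$\Lambda_G$-bimodule generated by $\varphi$.

Let $\partial(y_0,\dots,y_n)=\sum_i(-1)^i(y_0,\dots,\widehat{y_i},\dots,y_n)$ be the simplicial boundary. Left multiplication by the matrix $\partial$ gives $\Lambda_G$-linear maps $P_n(\varphi)\to P_{n-1}(\varphi)$. We write $P_*(\varphi)$ for the resulting complex in degrees $n\ge0$. For $\vec h\in H^n$, let $e_{\vec h}\in P_n(H)$ be the map
\[
e_{\vec h}(y)=(y,\ h_1^{-1}y,\ \dots,\ h_n^{-1}\cdots h_1^{-1}y).
\]
The maps $e_{\vec h}$ are injective, and their images partition $H^{n+1}$.

\begin{lemma}\label{lem:res}
$P_*(\varphi)$ is a resolution of $N_G$, and $P_n(\varphi)=\bigoplus_{\vec h\in H^n}e_{\vec h}B_\varphi\cong\bigoplus_{H^n}B_\varphi$ for $n\geq 0$. In particular, $P_n(H)$ is free over $\Lambda_H$ with basis $(e_{\vec h})$, and multiplication is an isomorphism of complexes $P_*(H)\otimes_{\Lambda_H}B_\varphi\cong P_*(\varphi)$.
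\end{lemma}

\begin{proof}
Replace the $x$-th column of a matrix by its cone with apex $\varphi(x)$, for each $x\in G$. This additive operation $\kappa$ takes $(\varphi_0,\dots,\varphi_n)1_A$ to $(\varphi,\varphi_0,\dots,\varphi_n)1_A$, and $\partial\kappa+\kappa\partial=\id$ on the augmented complex. This proves exactness.

Given a generator, cut $A$ into finitely many pieces on which each $\varphi_{i-1}(x)\varphi_i(x)^{-1}$ is a constant $h_i$. On such a piece $A'$, the generator is $e_{\vec h}\,\varphi_01_{A'}$. So the groups $e_{\vec h}B_\varphi$ span $P_n(\varphi)$. The rest follows because the $e_{\vec h}$ are injections with disjoint images.
\end{proof}

We turn to coefficients. The ring $\Lambda_G$ is spanned by the matrices $g1_A$ and is closed under transposition. Hence an $R$-submodule of $C(G,W)$ is res-invariant if and only if it is stable under $\Lambda_G$, on the left or equivalently on the right. We use the left action in tensor products and the right action in $\Hom$.

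Let $L\subseteq C(G,W)$ and $M\subseteq C(H,W)$ be res-invariant. Following \cite{Li}, we denote by $\varphi_*L$ and $\varphi^*M$ the smallest res-invariant modules containing $\varphi L$ and $M\varphi$, and by $\varphi^{*-1}L$ the largest one which $f\mapsto f\varphi$ maps into $L$. In the topological case, $\varphi_*L$ and $\varphi^*M$ carry the finest, and $\varphi^{*-1}L$ the coarsest, structure of a topological res-invariant module for which the map $L\to\varphi_*L$, $M\to\varphi^*M$ or $\varphi^{*-1}L\to L$ given by $\varphi$ is continuous. Since $B_\varphi$ is the bimodule generated by $\varphi$, these definitions say that
\begin{equation}\label{eq:mod}
\varphi_*L=B_\varphi L,\qquad\varphi^*M=MB_\varphi,\qquad\varphi^{*-1}L=\{f\in C(H,W):fB_\varphi\subseteq L\}.
\end{equation}
For the same reason, the first two topologies are final for the maps $f\mapsto bf$, respectively $f\mapsto fb$, and the third is initial for the maps $f\mapsto fb$, where $b$ runs through $B_\varphi$.

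Here and below, the \emph{final} topology for a family of linear maps is the finest vector space topology making them continuous; no separation axiom is imposed. A linear map out of such a space is continuous if and only if its composites with the given maps are. Thus the three modules in \eqref{eq:mod}, with their topologies, depend only on the closeness class of $\varphi$. By \eqref{eq:mult}, we have $\psi_*\varphi_*=(\psi\varphi)_*$ and $\varphi^*\psi^*=(\psi\varphi)^*$ on modules, again with their topologies.

For any right $\Lambda_G$-module $P$ and topological $L$, we give $P\otimes_{\Lambda_G}L$ the final topology for the maps $f\mapsto p\otimes f$, and $\Hom_{\Lambda_G}(P,L)$ the initial topology for the maps $u\mapsto u(p)$, where $p\in P$. Then \emph{every} $\Lambda_G$-linear map $P\to P'$ induces continuous maps. Both functors take $\Lambda_G$ to $L$. The first takes direct sums to direct sums of topological vector spaces, and the second takes them to products.

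\subsection{Coarse embeddings and projective modules}

Now let $\varphi\colon G\to H$ be a coarse embedding, and write $B=B_\varphi$. Choose $S\subseteq G$ which $\varphi$ maps bijectively onto $\varphi(G)$, and list the elements of $H$ as $h_1=e,h_2,\dots$. As in \cite{Li}, we partition $H$ into the sets
\[
E_j=h_j\varphi(G)\setminus\bigcup\nolimits_{i<j}h_i\varphi(G).
\]
Put $S_j=\{s\in S:h_j\varphi(s)\in E_j\}$ and $v_j=h_j\varphi1_{S_j}\in B$. Then $v_j$ is the matrix of a bijection $S_j\to E_j$, so that $v_jv_j^t=1_{E_j}$. The inverse bijections combine to a map $\omega=\sum_jv_j^t\colon H\to G$.

Also partition $G$ into finitely many sets $A_i$ on which $\varphi$ is injective, and put $w_i=\varphi1_{A_i}\in B$. Then $\sum_iw_i^tw_i=1$.

\begin{lemma}\label{lem:key}
We have $B^tB\subseteq\Lambda_G$. For every $b\in B$, almost all $v_j^tb$ vanish, and $b=\sum_jv_j(v_j^tb)$. Consequently, $B$ is a projective right $\Lambda_G$-module.
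\end{lemma}

\begin{proof}
Comparing entries, we find
\[
(h\varphi)^t(h'\varphi)=\sum\nolimits_{g\in G}g1_{D_g},\qquad D_g=\{x\in G:h\varphi(gx)=h'\varphi(x)\}.
\]
As $\varphi$ is a coarse embedding, almost all $D_g$ are empty. By \eqref{eq:span}, this gives $B^tB\subseteq\Lambda_G$. The second claim holds because $v_j^th_i\varphi=0$ for $j>i$, and because the $E_j$ partition $H$. It shows that $b\mapsto(v_j^tb)_j$ is a $\Lambda_G$-linear section of $\bigoplus_j\Lambda_G\to B$, $(a_j)_j\mapsto\sum_jv_ja_j$.
\end{proof}

\begin{corollary}\label{cor:coef}
For every res-invariant $L\subseteq C(G,W)$, the maps
\[
\mu\colon B\otimes_{\Lambda_G}L\to\varphi_*L,\ \ b\otimes f\mapsto bf,\qquad
\nu\colon\varphi^{*-1}L\to\Hom_{\Lambda_G}(B,L),\ \ f\mapsto(b\mapsto fb)
\]
are isomorphisms, and $\varphi^*\varphi^{*-1}L=L$. For topological $L$, all three identifications are homeomorphisms.
\end{corollary}

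\begin{proof}
The map $\mu$ is onto by \eqref{eq:mod}. It is injective because Lemma~\ref{lem:key} gives $z=\sum_jv_j\otimes v_j^t\mu(z)$ for every tensor $z$.

The map $\nu$ is injective because $f1_{E_j}=(fv_j)v_j^t$. Given $u\in\Hom_{\Lambda_G}(B,L)$, put $f=\sum_ju(v_j)v_j^t$, which makes sense since the $j$-th term is supported in $E_j$. Then $fb=\sum_ju(v_j)(v_j^tb)=u(b)$ for all $b\in B$. So $f\in\varphi^{*-1}L$ and $\nu(f)=u$. For both $\mu$ and $\nu$, the topologies on the two sides are defined by the same family of maps.

By definition, there is a continuous inclusion $\varphi^*\varphi^{*-1}L\subseteq L$. Conversely, $f\mapsto fw_i^t$ maps $L$ continuously into $\varphi^{*-1}L$, since $w_i^tB\subseteq\Lambda_G$, and we have $f=\sum_i(fw_i^t)w_i$.
\end{proof}

\subsection{Induced maps in (co)homology}

For a map $u\colon Z\to Z'$, let $u_\#\colon Z^{n+1}\to Z'^{\,n+1}$ apply $u$ in each coordinate. These matrices commute with $\partial$, and $u_\#$ is the identity for $n=-1$. So for a coarse map $\varphi\colon G\to H$, left multiplication gives a $\Lambda_G$-linear chain map $\varphi_\#\colon P_*(G)\to P_*(\varphi)$ over $\id_{N_G}$.

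\begin{proposition}\label{prop:comp}
If $\phi\sim\varphi$, then $\phi_\#,\varphi_\#\colon P_*(G)\to P_*(\varphi)$ are homotopic over $\Lambda_G$. If $\varphi$ is a coarse embedding, then $\varphi_\#$ is a homotopy equivalence over $\Lambda_G$, with homotopy inverse $\omega_\#$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:res}, both complexes resolve $N_G$, and $P_*(G)$ is free. So the comparison theorem gives the first claim.

Let $\varphi$ be a coarse embedding. If $\varphi'\sim\varphi$, the map $\omega\varphi'=\sum_jv_j^t\varphi'$ lies in $\Lambda_G$ by Lemma~\ref{lem:key}, so it is close to $\id_G$. Hence $\omega_\#$ is a chain map $P_*(\varphi)\to P_*(G)$ over $\id_{N_G}$. By Lemmas~\ref{lem:res} and~\ref{lem:key}, $P_*(\varphi)$ is projective too. The comparison theorem shows that both composites are homotopic to the identity.
\end{proof}

It remains to insert coefficients. In the basis $(e_{\vec g})$ of $P_n(G)$, the boundary is
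\begin{equation}\label{eq:bar}
\partial e_{g_1,\dots,g_n}=e_{g_2,\dots,g_n}\,g_1^{-1}+\sum_{i=1}^{n-1}(-1)^ie_{g_1,\dots,g_ig_{i+1},\dots,g_n}+(-1)^ne_{g_1,\dots,g_{n-1}}.
\end{equation}
Therefore
\[
C_n(G,L)=P_n(G)\otimes_{\Lambda_G}L=\bigoplus\nolimits_{G^n}L,\qquad
C^n(G,L)=\Hom_{\Lambda_G}(P_n(G),L)=\prod\nolimits_{G^n}L
\]
are the usual bar complexes, which define $H_*(G,L)$ and $H^*(G,L)$. For topological $L$, the reduced groups $\bar H_*(G,L)$ and $\bar H^*(G,L)$ are the spaces of (co)cycles modulo the closure in them of the (co)boundaries.

Let $\varphi$ be a coarse map. By Lemma~\ref{lem:res}, the formulas $\mu_*(pb\otimes f)=p\otimes bf$ and $\nu^*(u)(pb)=u(p)b$, for $p\in P_*(H)$ and $b\in B_\varphi$, define maps of complexes. We form the composites
\begin{align*}
C_*(\varphi)&\colon\ C_*(G,L)\xrightarrow{\ \varphi_\#\otimes\id\ }P_*(\varphi)\otimes_{\Lambda_G}L\xrightarrow{\ \mu_*\ }C_*(H,\varphi_*L),\\
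C^*(\varphi)&\colon\ C^*(H,M)\xrightarrow{\ \nu^*\ }\Hom_{\Lambda_G}(P_*(\varphi),\varphi^*M)\xrightarrow{\ -\circ\varphi_\#\ }C^*(G,\varphi^*M).
\end{align*}
In degree $n$, the map $\mu_*$ is a direct sum of copies of $b\otimes f\mapsto bf$, and $\nu^*$ is a product of copies of $f\mapsto(b\mapsto fb)$, both indexed by $H^n$. So all four arrows are continuous in the topological case.

These composites have a concrete description. As the images of the $e_{\vec g}$ partition $G^{n+1}$, chains and cochains may be regarded as functions $G^{n+1}\to W$. The chain $p\otimes f$ is the function $pf$, and the cochain $u$ is the function $c$ with $u(p)=cp$ for all $p\in P_n(G)$. By associativity of matrix multiplication,
\begin{equation}\label{eq:concrete}
C_*(\varphi)(c)=\varphi_\#\,c,\qquad C^*(\varphi)(c)=c\,\varphi_\# .
\end{equation}
In the coordinates $(x,\vec g)\mapsto e_{\vec g}(x)$, these are the maps called $D_*(\varphi)$ and $D^*(\varphi)$ in \cite{Li}. We can now read off the second theorem.

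\begin{theorem}\label{thm:main}
Let $\varphi\colon G\to H$ be a coarse map, and let $L\subseteq C(G,W)$ and $M\subseteq C(H,W)$ be res-invariant.
\begin{enumerate}
\item[(i)] Push-forward and pull-back along $\varphi_\#$ induce homomorphisms
\[
H_*(\varphi)\colon H_*(G,L)\to H_*(H,\varphi_*L),\qquad H^*(\varphi)\colon H^*(H,M)\to H^*(G,\varphi^*M),
\]
which depend only on the closeness class of $\varphi$. For every coarse map $\psi\colon H\to K$, we have $H_*(\psi\varphi)=H_*(\psi)H_*(\varphi)$ and $H^*(\psi\varphi)=H^*(\varphi)H^*(\psi)$.
\item[(ii)] If $\varphi$ is a coarse embedding, then
\[
H_*(\varphi)\colon H_*(G,L)\to H_*(H,\varphi_*L),\qquad H^*(\varphi)\colon H^*(H,\varphi^{*-1}L)\to H^*(G,L)
\]
are isomorphisms. Their inverses are induced by push-forward and pull-back along $\omega_\#$.
\item[(iii)] If $\varphi$ is a coarse equivalence, both maps in (i) are isomorphisms for all $L$ and $M$.
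\item[(iv)] For topological modules, (i)--(iii) also hold for $\bar H_*$ and $\bar H^*$, with continuous homomorphisms and topological isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Functoriality is clear from \eqref{eq:concrete}. Replacing $\varphi$ by a close map leaves $\mu_*$ and $\nu^*$ unchanged, and changes $\varphi_\#$ by a homotopy (Proposition~\ref{prop:comp}).

(ii) Take $M=\varphi^{*-1}L$. By Corollary~\ref{cor:coef}, we have $\varphi^*M=L$, and $\mu_*$ and $\nu^*$ are isomorphisms of complexes. By Proposition~\ref{prop:comp}, the other two arrows are homotopy equivalences, with inverses induced by $\omega_\#$. On functions, the resulting inverses of $C_*(\varphi)$ and $C^*(\varphi)$ are $c\mapsto\omega_\#c$ and $c\mapsto c\,\omega_\#$, just as in \eqref{eq:concrete}. The sums defining $\omega_\#c$ are finite because $\omega\varphi'$ has finite fibres for every $\varphi'\sim\varphi$.

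(iii) Apply (i) to $\varphi$ and a coarse inverse.

(iv) The isomorphisms $\mu_*$ and $\nu^*$ in (ii) are homeomorphisms by Corollary~\ref{cor:coef}. The maps induced by $\varphi_\#$ and $\omega_\#$ are continuous, since they come from $\Lambda_G$-linear maps. So all maps above, and all identities between them, pass to the reduced groups.
\end{proof}

\begin{remark}
We gave chains the direct sum topology, whereas \cite{Li} uses pointwise convergence for chains as well as cochains. The theorem also holds with that convention. Indeed, $\bar H_0$ is unchanged, and $\bar H_n$ becomes zero for all $n\ge1$. To see this for infinite $G$, note that by \eqref{eq:bar}, $\partial(e_{g_1,\dots,g_n,g}\otimes f)$ tends pointwise to $(-1)^{n+1}e_{g_1,\dots,g_n}\otimes f$ as $g\to\infty$. For finite $G$, the module $L=\bigoplus_g g1_{\{e\}}L$ is induced, so that already $H_n(G,L)=0$.
\end{remark}

\subsection{Consequences}

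Let $L(G)$ stand for one of the following res-invariant modules.
\begin{enumerate}
\item[(1)] For arbitrary $R$ and $W$: the module $C(G,W)$, the module $C_f(G,W)$ of functions with finite image, or the module $RG\otimes_RW$ of functions with finite support.
\item[(2)] For $W=R\in\{\mathbb R,\mathbb C\}$: the space $c_0(G)$, or $\ell^p(G)$ with $0<p\le\infty$.
\item[(3)] For $W=R\in\{\mathbb R,\mathbb C\}$, $1\le p\le\infty$ and $G$ finitely generated with word length $\ell$: the Sobolev space $H^{s,p}(G)=\{f:(1+\ell)^sf\in\ell^p(G)\}$ with $s\in\mathbb R$, or the projective limit $H^{\infty,p}(G)=\bigcap_sH^{s,p}(G)$.
\end{enumerate}

\begin{corollary}\label{cor:ex}
Every coarse equivalence $\varphi\colon G\to H$ induces isomorphisms
\[
H_*(G,L(G))\cong H_*(H,L(H)),\qquad H^*(H,L(H))\cong H^*(G,L(G)).
\]
In cases (2) and (3), it also induces topological isomorphisms of the reduced groups.
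\end{corollary}

\begin{proof}
Let $\psi$ be a coarse inverse of $\varphi$. The matrix $\varphi=\sum_iw_i$ is a finite sum of partial bijections. Hence push-forward maps $L(G)$ into $L(H)$ and pull-back maps $L(H)$ into $L(G)$, continuously in cases (2) and (3). In case (3), this uses that $1+\ell(\varphi(x))$ and $1+\ell(x)$ agree up to a bounded factor, which holds because $\varphi$ and $\psi$ are Lipschitz and $\psi\varphi\sim\id_G$. The same applies to $\psi$. We obtain continuous inclusions
\[
L(H)=\varphi_*\psi_*L(H)\subseteq\varphi_*L(G)\subseteq L(H),\qquad
L(G)=\varphi^*\psi^*L(G)\subseteq\varphi^*L(H)\subseteq L(G).
\]
So $\varphi_*L(G)=L(H)$ and $\varphi^*L(H)=L(G)$, with their topologies, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
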